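\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\word}[1]{\texttt{#1}}

\title{\bfseries A Matching Construction and a Short Upper Bound\\ for Trifferent Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of ternary words is trifferent when any three of its members show three different symbols in some coordinate.
For the maximum size $T(n)$ of such a set at blocklength $n$, Bhandari and Khetan proved $T(n)=\Omega(1.162579^n)$, with computer assistance, and $T(n)=O\bigl(n^{-1/2}(3/2)^n\bigr)$.
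We give short proofs of both bounds that can be checked by hand.
Our codes come from the perfect matchings of a random $9$-regular bipartite multigraph, and they raise the exponential base to $8/3^{7/4}=1.16984\ldots$.
Our upper bound follows the plan of Bhandari and Khetan, but replaces their classification of overlapping configurations by one pigeonhole step and one parity argument.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Three words $x,y,z\in\{\word0,\word1,\word2\}^n$ are \emph{rainbow} at a coordinate $i$ when $x_i,y_i,z_i$ are pairwise different.
A code $C\subseteq\{\word0,\word1,\word2\}^n$ is \emph{trifferent} when any three distinct words in it are rainbow somewhere.
The maximum of $|C|$ over such codes is written $T(n)$.
We bound it from both sides.

\begin{theorem}\label{thm:main}
With $\gamma=8/3^{7/4}=1.16984\ldots$,
\[
 T(n)=\Omega(n^{-2}\gamma^n),\qquad
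 T(n)\le\bigl(\sqrt{40}+o(1)\bigr)\,n^{-1/2}(3/2)^n .
\]
In particular, $T(n)=\Omega(1.162579^n)$ and $T(n)=O\bigl(n^{-1/2}(3/2)^n\bigr)$.
\end{theorem}

The last sentence is the main theorem of Bhandari and Khetan \cite[Theorem~1.1]{BK26}.
The two halves have separate proofs.
Both are self-contained, and neither needs a computer.

For the lower bound, the tetracode of K\"orner and Marton \cite{KM88} lets us work over nine letters.
There we must avoid \emph{bad} triples, those that show at most two letters at every position.
Our candidate words are the perfect matchings of a random $9$-regular bipartite multigraph, each recorded by the edge it selects at every left vertex.
In a bad triple of unrestricted words, the word that differs from the other two can change freely from position to position.
In a bad triple of perfect matchings, it must stay the same along a whole alternating cycle.
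As a result, bad triples of matchings are on average only polynomially more numerous than pairs, and the deletion method retains about the square root of the number of candidates.
With $m$ vertices on each side there are on average at least $(8^8/9^7)^m$ candidates, and the ternary blocklength is $4m$.
This accounts for $\gamma=(8^8/9^7)^{1/8}$.

Independent uniform letters give the base $(9/5)^{1/4}=1.15829\ldots$ of \cite{KM88}, and Han, Sun and Ge \cite{HSG26} gained a further factor $\sqrt n$.
Yuan and Zhu \cite{YZ26} raised the base to about $1.158344$ by a parity condition on blocks of fourteen letters.
Bhandari and Khetan \cite{BK26} reached $1.162579$ with randomly wired, overlapping constraints of arity fourteen.
Their analysis treats close pairs separately and ends in more than $45{,}000$ inequalities checked by computer.

We borrow two things from \cite{BK26}: the idea of drawing candidates from a random constraint system, and the thinning step, which needs only expectations.
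The new ingredient is the matching constraint, for which the expectations have a closed form.
The random multigraph and its expected number of perfect matchings go back to Schrijver and Valiant \cite{SV80} (see also \cite{Sch98}), and pairs of matchings in random regular bipartite graphs were counted by Bollob\'as and McKay \cite{BM86}.
We derive the counts we need directly.
The codes of \cite{BK26} have, as a by-product, relative distance $9/32$; we make no such claim for ours.

For the upper bound, we view the code from a reference word $q$ and count the coordinates $i$ for which two codewords agree with $q$ at $i$ and nowhere else.
We show that this count is at most five on average over $q$.
On the other hand, Cauchy--Schwarz makes the average at least of order $n|C|^2(2/3)^{2n}$ for large codes, and the bound follows.

The classical estimate $T(n)\le2(3/2)^n$ \cite{Eli88} was improved by a factor of order $n^{2/5}$ in \cite{BK25} and of order $n^{1/2}$ in \cite{BK26}, where the leading constant is $8+o(1)$.
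The plan of our proof is that of \cite{BK26}.
Contacts, the six-word configuration with its three masks, and a sign contradiction among ten words all come from there, and Lemma~\ref{lem:parity} is a special case of their coherence lemma \cite[Lemma~3.2]{BK26}.
The final collision count is adapted from \cite{BK26} and from Della Fiore \cite[Lemma~3]{DF26}.
Our simplification is to order the three coordinates of the configuration and to ask for just one kind of extension to a fourth.
That kind is already abundant, and it leaves a single case to refute.
This removes the need for their conflict graphs, skew sign matrices, classification of eight-word configurations, packing inequality and count of doubly occupied boxes.

\paragraph{Proof roadmap.}
The construction is in Section~\ref{sec:construction}.
Section~\ref{sec:graph} defines the candidates, Sections~\ref{sec:majority} and~\ref{sec:count} describe and count their bad triples, and Section~\ref{sec:thin} extracts the code.
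The upper bound is in Section~\ref{sec:upper}.
Sections~\ref{sec:contacts}--\ref{sec:parity} bound the average just described, and Section~\ref{sec:size} converts this into a bound on $|C|$.

We write $[n]=\{1,\ldots,n\}$ and $(a)_k=a(a-1)\cdots(a-k+1)$.

\section{Construction}\label{sec:construction}

\begin{theorem}\label{thm:lower}
For every $m\ge1$,
\[
 T(4m)\ge\frac1{4(m+1)^2}\Bigl(\frac{4096}{2187}\Bigr)^m .
\]
\end{theorem}

This gives the lower bounds of Theorem~\ref{thm:main}.
Indeed, $\gamma^4=4096/2187$, and appending constant coordinates shows that $T(n)\ge T(4\lfloor n/4\rfloor)$.
Moreover $\gamma>7/6>1.162579$, because
\[
 4096\cdot6^4=5308416>5250987=2187\cdot7^4 .
\]
In this section $\beta=8^8/9^7$, so that $\sqrt\beta=4096/2187$.

\subsection{Nine labels and a random graph}\label{sec:graph}

Let $\Lambda=\F_3^2$, and call its nine elements \emph{labels}.
A triple of words in $\Lambda^m$, not necessarily distinct, is \emph{bad} if it shows at most two different labels at each position.

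The tetracode encodes the label $(a,b)$ as $(a,b,a+b,a-b)\in\F_3^4$.
Any two of these four entries determine the label, so the encodings of two different labels agree in at most one coordinate.
Given three different labels, their three pairs therefore spoil at most three coordinates, and some coordinate is rainbow.
Encoding position by position, we see that a subset of $\Lambda^m$ with no bad triple of distinct words yields a trifferent code of the same size and of blocklength $4m$.

A \emph{port} is a pair $(i,\lambda)\in[m]\times\Lambda$.
Take $9m$ distinguishable \emph{slots}, nine in each of $m$ colours, and choose a uniformly random bijection from the ports to the slots.
Each port takes the colour of its slot.
The ports of a word $x\in\Lambda^m$ are the $m$ pairs $(i,x_i)$.
The word is \emph{accepted} if its ports have different colours, in which case it uses each colour exactly once.

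If each port is drawn as an edge from its position to its colour, we obtain a $9$-regular bipartite multigraph whose perfect matchings are the accepted words.

The ports of a fixed word occupy a uniformly random set of $m$ slots, and $9^m$ such sets contain one slot of each colour.
So each word is accepted with probability $p=9^m/\binom{9m}m$.
Since $\binom{9m}m8^{8m}$ is a term in the expansion of $(8+1)^{9m}$, the expected number of accepted words is
\begin{equation}\label{eq:mean}
 \bar N=9^mp=\frac{9^{2m}}{\binom{9m}m}\ge\frac{9^{2m}\,8^{8m}}{9^{9m}}=\beta^m .
\end{equation}

\subsection{The majority word of a bad triple}\label{sec:majority}

Let $(x^1,x^2,x^3)$ be bad.
At each position $i$, some label $u_i$ appears at least twice.
Call $u$ the \emph{majority word}, and put $I_t=\{i:x^t_i\ne u_i\}$ for $t=1,2,3$.
These three sets are pairwise disjoint.

\begin{lemma}\label{lem:majority}
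The words $x^1,x^2,x^3$ are all accepted if and only if $u$ is accepted and, for each $t$, the ports $(i,x^t_i)$ with $i\in I_t$ have the same set of colours as the ports $(i,u_i)$ with $i\in I_t$.
\end{lemma}

\begin{proof}
Suppose that all three words are accepted.
Any two positions lie outside one of the disjoint sets $I_1,I_2,I_3$, so some $x^t$ equals $u$ at both.
The two corresponding ports of $u$ then have different colours.
Thus $u$ is accepted.

Now suppose only that $u$ is accepted.
Outside $I_t$, the words $x^t$ and $u$ have the same ports.
So $x^t$ is accepted exactly when its other $|I_t|$ ports supply the $|I_t|$ missing colours, which are the colours used by $u$ on $I_t$.
\end{proof}

\subsection{Counting bad triples}\label{sec:count}

\begin{proposition}\label{prop:triples}
The expected number of ordered bad triples of accepted words is at most $K\bar N$, where
\[
 K=(m+1)^3(8m+1)\beta^m .
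\]
\end{proposition}

\begin{proof}
The \emph{shape} of a bad triple is $(k_1,k_2,k_3)=(|I_1|,|I_2|,|I_3|)$.
There are at most $(m+1)^3$ shapes.
Fix one, and put $k=k_1+k_2+k_3\le m$.
A bad triple of this shape is determined by its majority word $u$, the sets $I_t$, and a label other than $u_i$ at each of the $k$ positions $i$ in these sets.
The number of such triples is therefore
\begin{equation}\label{eq:number}
 9^m\,\frac{(m)_k}{k_1!\,k_2!\,k_3!}\,8^k .
\end{equation}

Fix one of them, and reveal the slots of the ports of $u$.
With probability $p$ the word $u$ is accepted, and then eight slots of each colour remain free.
The $k$ ports $(i,x^t_i)$, for $t\in[3]$ and $i\in I_t$, are sent to these $8m$ slots by a uniformly random injection.
To satisfy Lemma~\ref{lem:majority}, we must distribute $k_t$ prescribed colours among $k_t$ ports for each $t$, and then choose a free slot of each of these $k$ different colours.
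So all three words are accepted with probability
\begin{equation}\label{eq:prob}
 p\,\frac{k_1!\,k_2!\,k_3!\,8^k}{(8m)_k}.
\end{equation}

The factorials cancel in the product of \eqref{eq:number} and~\eqref{eq:prob}.
The shape thus contributes
\begin{equation}\label{eq:shape}
 \bar N\,64^k\,\frac{(m)_k}{(8m)_k}
 =\bar N\,64^k\,\binom{8m-k}{7m}\Big/\binom{8m}{7m}
\end{equation}
to the expectation.
We estimate the two binomial coefficients by
\[
 \binom{8m-k}{7m}63^{7m}\le64^{8m-k},\qquad
 \binom{8m}{7m}7^{7m}\ge\frac{8^{8m}}{8m+1}.
\]
The first holds because its left side is a term in the expansion of $(63+1)^{8m-k}$.
The second holds because its left side is the largest of the $8m+1$ terms $\binom{8m}r7^r$ of $(7+1)^{8m}$; the ratio $7(8m-r)/(r+1)$ of consecutive terms exceeds $1$ exactly when $r<7m$.
Hence \eqref{eq:shape} is at most
\[
 \bar N\,(8m+1)\,\frac{64^{8m}\,7^{7m}}{63^{7m}\,8^{8m}}=\bar N\,(8m+1)\,\beta^m .
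\]
Summing over the shapes completes the proof.
\end{proof}

\subsection{Thinning and deletion}\label{sec:thin}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Keep each accepted word independently with probability $\theta=K^{-1/2}\le1$.
Let $A$ be the number of kept words, and let $B$ be the number of three-element sets of kept words that are bad.
Averaging over both the bijection and the thinning, we have $\E A=\theta\bar N$.
By Proposition~\ref{prop:triples},
\[
 \E B\le\tfrac16\theta^3K\bar N=\tfrac16\theta\bar N .
\]
So some outcome has $A-B\ge\frac56\theta\bar N$.
In that outcome, discard a word from each bad three-element set.
By \eqref{eq:mean} and $K\le8(m+1)^4\beta^m$, the number of surviving words is at least
\[
 \frac56\cdot\frac{\beta^m}{\sqrt8\,(m+1)^2\beta^{m/2}}\ge\frac{\beta^{m/2}}{4(m+1)^2}.
\]
Their tetracode encodings form a trifferent code of blocklength $4m$.
\end{proof}

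\begin{remark}[Why matchings help]
For unrestricted words, the multinomial coefficients in \eqref{eq:number} produce a factor $3^k$ when summed over the shapes with a given $k$.
For matchings they cancel against \eqref{eq:prob}, and only the number $\binom{k+2}2$ of shapes is left.
The effect is to replace the constant $81/25=3.24$ of K\"orner and Marton by $\beta=3.5077\ldots$.
\end{remark}

\section{A half-power saving from three masks}\label{sec:upper}

Three coordinates with two contacts each, in the sense defined below, give a configuration of six codewords.
The same configuration is seen from three masks.
We show that it can be extended to a fourth coordinate at no more than one of them.
At a mask with many such coordinates, however, almost every configuration extends.
Masks of this kind must therefore be rare.

\begin{theorem}\label{thm:upper}
As $n\to\infty$, we have $T(n)\le\bigl(\sqrt{40}+o(1)\bigr)n^{-1/2}(3/2)^n$.
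\end{theorem}

\subsection{Masks and contacts}\label{sec:contacts}

Fix a trifferent code $C$ of blocklength $n$ with $M$ words.
Any $q\in\{\word0,\word1,\word2\}^n$ may serve as a \emph{mask}, and a codeword $x$ \emph{meets} $q$ at $i$ if $x_i=q_i$.
All three symbols occur at a rainbow coordinate, so for every mask $q$:
\begin{equation}\label{eq:meet}
 \text{three distinct codewords are rainbow at a coordinate where one of them meets $q$.}
\end{equation}

A codeword that meets $q$ at $i$ and nowhere else is a \emph{contact} of $q$ in direction $i$.
By \eqref{eq:meet}, no direction has three contacts.
Let $J(q)$ be the set of directions with two contacts, and let $d_q=|J(q)|$.
The main step is the following estimate, in which $q$ runs over all $3^n$ masks.

\begin{proposition}\label{prop:five}
$\sum_qd_q\le5\cdot3^n$.
\end{proposition}

Its proof uses one simple fact repeatedly.

\begin{lemma}\label{lem:opposite}
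Let $i,j\in J(q)$ be distinct, and let $u,v$ be the contacts in direction $i$.
Then $u_j,v_j,q_j$ are the three different symbols.
\end{lemma}

\begin{proof}
Take a contact $w$ in direction $j$.
By \eqref{eq:meet}, the words $u,v,w$ are rainbow at $i$ or at $j$.
Since $u_i=v_i$, they are rainbow at $j$, where $w_j=q_j$.
\end{proof}

\subsection{Three frames on the same six words}\label{sec:frames}

A \emph{frame} $(q;a,b,c)$ is a mask $q$ together with an ordered triple of distinct directions in $J(q)$.
Its \emph{six words} are the contacts of $q$ in these directions.
We write $S=\{a,b,c\}$, and we say that a word $x$ \emph{reads} $x_ax_bx_c$.
Two frames are \emph{siblings} if they have the same triple $(a,b,c)$, the same six words, and masks that agree outside $S$.
This is an equivalence relation.
Renaming the symbols within a coordinate, in all codewords and masks at once, affects none of these notions.

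\begin{lemma}\label{lem:siblings}
Given a frame, the symbols at $a,b,c$ can be renamed so that its six words read the six permutations of $\word{012}$.
Its sibling class then consists of exactly three frames, whose masks read $\word{000}$, $\word{111}$ and $\word{222}$.
\end{lemma}

\begin{proof}
Rename so that $q$ reads $\word{000}$.
By Lemma~\ref{lem:opposite}, we can name the other symbols at $a$ and $b$ so that the contacts in direction $c$ read $\word{120}$ and $\word{210}$.
We can then name the other symbols at $c$ so that the contacts in direction $a$ read $\word{012}$ and $\word{021}$.
The contacts in direction $b$ now read either $\word{102},\word{201}$ or $\word{101},\word{202}$.
The second alternative contradicts \eqref{eq:meet}, since $\word{120},\word{021},\word{101}$ are nowhere rainbow.

Let $q'$ agree with $q$ outside $S$.
If $q'$ is constant on $S$, then each of the six words meets it exactly once, with two words for each of $a,b,c$.
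So $(q';a,b,c)$ is a sibling.
If $q'$ has two different symbols on $S$, then one of the six words meets it at least twice and is not a contact.
\end{proof}

\subsection{Most frames extend}\label{sec:extend}

\begin{definition}\label{def:extend}
A direction $j\in J(q)\setminus S$ \emph{extends} the frame $(q;a,b,c)$ if $q$ has contacts $u,v,x$, in the directions $a,b,j$ respectively, such that
\[
 x_a=v_a,\qquad x_b=u_b,\qquad x_c=u_c=v_c .
\]
A frame is \emph{stuck} if no direction extends it.
\end{definition}

\begin{lemma}\label{lem:stuck}
At most $2d_q(d_q-1)$ frames with mask $q$ are stuck.
\end{lemma}

\begin{proof}
Fix distinct $a,c\in J(q)$.
It is enough to show that among any three choices of $b$, one gives a frame $(q;a,b,c)$ that is not stuck.

Fix a symbol different from $q_c$.
By Lemma~\ref{lem:opposite}, each direction $i\in J(q)\setminus\{c\}$ has exactly one contact $u^i$ with this symbol at $c$.
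The entry $u^b_a$ is never $q_a$, so among three choices of $b$ there are two, say $b$ and $j$, with $u^b_a=u^j_a$.

Let $\bar u$ be the contact in direction $a$ other than $u^a$.
The words $\bar u,u^b,u^j$ are not rainbow at $a$, so by \eqref{eq:meet} they are rainbow at $b$ or at $j$.
After exchanging the names $b$ and $j$ if necessary, they are rainbow at $b$.
Then $u^j_b$ differs from both $\bar u_b$ and $q_b$, and Lemma~\ref{lem:opposite} gives $u^j_b=u^a_b$.
Thus $j$ extends $(q;a,b,c)$, with $(u,v,x)=(u^a,u^b,u^j)$.
\end{proof}

\subsection{A parity obstruction for siblings}\label{sec:parity}

\begin{lemma}\label{lem:parity}
In each sibling class, at least two of the three frames are stuck.
\end{lemma}

\begin{proof}
Suppose that $j$ extends $(q;a,b,c)$ and that $k$ extends a different sibling $(q';a,b,c)$.
Name the symbols as in Lemma~\ref{lem:siblings}.
After applying one permutation of the symbols to all of $a,b,c$, we may assume that $q$ reads $\word{000}$ and $q'$ reads $\word{111}$.
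We refer to the six words by what they read.

For the first frame, the pair $(u,v)$ of Definition~\ref{def:extend} is $(\word{012},\word{102})$ or $(\word{021},\word{201})$, so $x$ reads $\word{112}$ or $\word{221}$.
By Lemma~\ref{lem:opposite}, the two contacts $X,X'$ of $q$ in direction $j$ then read $\word{112}$ and $\word{221}$, say in this order.
Exchanging the roles of $\word0$ and $\word1$, we find contacts $Y,Y'$ of $q'$ in direction $k$ that read $\word{002}$ and $\word{220}$.
These four words and the six words are all distinct, since they read differently.

Any two consecutive words $w,w'$ in the list
\[
 \word{021},\ \word{012},\ \word{120},\ \word{210},\ \word{102},\ \word{201}
\]
form with $\word{112}$ a triple that is not rainbow on $S$.
By \eqref{eq:meet}, the words $w,w',X$ are rainbow at $j$.
So the entries at $j$ alternate along the list between the two symbols other than $q_j$.
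Exchanging $\word0$ and $\word1$ shows in the same way, using $Y$, that the entries at $k$ alternate along
\[
 \word{120},\ \word{102},\ \word{021},\ \word{201},\ \word{012},\ \word{210}.
\]
In particular, $\word{021}$ and $\word{012}$ differ at $j$ and agree at $k$, so $j\ne k$.
At each of $j$ and $k$, write $0$ for the common symbol of $q$ and $q'$, and $\pm1$ for the other two symbols, with $\word{021}$ receiving $+1$.
The entries of the six words are then as follows.
\begin{center}
\begin{tabular}{ccccccc}\toprule
$w$   & $\word{012}$ & $\word{102}$ & $\word{021}$ & $\word{201}$ & $\word{120}$ & $\word{210}$\\\midrule
$w_j$ & $-1$ & $+1$ & $+1$ & $-1$ & $+1$ & $-1$\\
$w_k$ & $+1$ & $-1$ & $+1$ & $-1$ & $+1$ & $-1$\\\bottomrule
\end{tabular}
\end{center}

Take $P\in\{X,X'\}$ and $Q\in\{Y,Y'\}$.
Outside $S$, the word $P$ meets $q$ only at $j$, and $Q$ meets $q$ only at $k$.
In particular, $P_k$ and $Q_j$ are signs.
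Suppose that one of the six words $w$ is not rainbow with $P,Q$ on $S$.
By \eqref{eq:meet}, one of the columns $(0,Q_j,w_j)$ and $(P_k,0,w_k)$ is rainbow, that is,
\[
 (Q_j,P_k)\ne(w_j,w_k).
\]
Each row below gives two such words $w$.
Their sign vectors are opposite, so excluding both determines the product $P_kQ_j$.
\begin{center}
\begin{tabular}{cccl}\toprule
$P$ reads & $Q$ reads & Two choices of $w$ & Conclusion\\\midrule
$\word{112}$ & $\word{002}$ & $\word{012},\ \word{102}$ & $X_kY_j=+1$\\
$\word{112}$ & $\word{220}$ & $\word{120},\ \word{210}$ & $X_kY'_j=-1$\\
$\word{221}$ & $\word{002}$ & $\word{021},\ \word{201}$ & $X'_kY_j=-1$\\
$\word{221}$ & $\word{220}$ & $\word{120},\ \word{210}$ & $X'_kY'_j=-1$\\\bottomrule
\end{tabular}
\end{center}
Multiplying the four conclusions gives $(X_kX'_kY_jY'_j)^2=-1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
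There are $d_q(d_q-1)(d_q-2)$ frames with mask $q$.
By Lemmas~\ref{lem:siblings} and~\ref{lem:parity}, at least two thirds of all frames are stuck.
Lemma~\ref{lem:stuck} therefore gives
\[
 \frac23\sum_qd_q(d_q-1)(d_q-2)\le2\sum_qd_q(d_q-1),
\]
or equivalently $\sum_qd_q(d_q-1)(d_q-5)\le0$.
For every $d\ge0$,
\[
 d(d-1)(d-5)-20(d-5)=(d-5)^2(d+4)\ge0 .
\]
Hence $\sum_q(d_q-5)\le0$.
\end{proof}

\subsection{From contacts to the code size}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $I\subseteq[n]$, let $\kappa(I)$ be the number of unordered pairs of distinct codewords that agree throughout $I$.
Consider a pair that agrees in exactly $s$ coordinates.
It is the pair of contacts of $q$ in direction $i$ for exactly $s2^{s-1}$ choices of $(q,i)$.
Indeed, $i$ must be one of the $s$ coordinates, the mask has two possible symbols at each of the other $s-1$, and it is forced everywhere else.
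The number $s2^{s-1}$ is also the sum of $|I|$ over the subsets $I$ of those $s$ coordinates.
Summing over the pairs, we obtain
\begin{equation}\label{eq:collision}
 \sum_qd_q=\sum_{I\subseteq[n]}|I|\,\kappa(I).
\end{equation}

Since $3^{1/3}<3/2$, we may assume that $M\ge n3^{n/3}$.
The codewords have at most $3^{|I|}$ different restrictions to $I$.
So for $|I|\le n/3$, Cauchy--Schwarz gives
\[
 \kappa(I)\ge\frac12\Bigl(\frac{M^2}{3^{|I|}}-M\Bigr)
 \ge\Bigl(1-\frac1n\Bigr)\frac{M^2}{2}\,3^{-|I|}.
\]
Using $r\binom nr=n\binom{n-1}{r-1}$ and the law of large numbers, we also have
\[
 \sum_{|I|\le n/3}|I|\,3^{-|I|}
 =\frac n4\Bigl(\frac43\Bigr)^n\Pr\Bigl[\operatorname{Bin}\bigl(n-1,\tfrac14\bigr)\le\frac n3-1\Bigr]
 =\bigl(1-o(1)\bigr)\frac n4\Bigl(\frac43\Bigr)^n .
\]
Substituting into \eqref{eq:collision} and applying Proposition~\ref{prop:five} yields
\[
 \bigl(1-o(1)\bigr)\frac{nM^2}8\Bigl(\frac43\Bigr)^n\le5\cdot3^n .
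\]
Thus $M^2\le(40+o(1))\,n^{-1}(3/2)^{2n}$.
This proves Theorem~\ref{thm:upper}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section*{AI use disclosure}
\addcontentsline{toc}{section}{AI use disclosure}
An AI model found the new arguments and wrote this paper.
No program was run, and every finite check that the proofs need appears in the text.

\end{document}
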